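\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pay}{\mathrm{pay}}

\title{Envy-Freeness and Efficiency under General Random Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask when a random instance with $n$ additive agents and $m$ indivisible goods has an allocation that is both envy-free and Pareto efficient. If every agent draws her values from a distribution of her own, $m=\Omega(n\log n)$ goods are known to suffice, provided that each distribution is supported on an interval and has a density bounded above and below on that interval. The method behind this result can fail without these assumptions. In the smoothed model, where worst-case values receive independent random boosts, envy-freeness is known to be achievable, but efficiency has only been combined with proportionality.

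We prove existence in both models under a single condition. Values lie in $[0,1]$ and are independent across goods, and no value can be predicted from the other agents' values with mean error below a $\delta$ fraction of its conditional mean. Distributions may have atoms and gaps, may change from good to good, and may be correlated across agents. If each agent's expected total value is $\Omega(\min\{n\log n/\delta^2,\ n^2\log m/\delta\})$, then an envy-free and fractionally Pareto efficient allocation exists with high probability. For fixed $\delta$ this is optimal up to a constant factor, and for fixed $n$ it is optimal up to the factor $\log m$. In particular, $O(n\log n)$ goods suffice for arbitrary independent values with variances bounded away from zero. The main tool is a structural result. Weight the agents so that they all pay the same amount when each good is priced at the average of its two highest weighted values. The resulting efficient allocation is envy-free with an explicit margin.
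\end{abstract}

\section{Introduction}

Two of the basic requirements in the division of indivisible goods are \emph{envy-freeness}, which asks that nobody prefer another agent's bundle to her own, and \emph{Pareto efficiency}, which asks that no reallocation help one agent without hurting another. In the worst case even the first requirement cannot be met. \citet{DGKPS14} therefore proposed to study random instances. They showed that when all values come from one well-behaved distribution and $m=\Omega(n\log n)$, giving each good to the agent who values it most is envy-free with high probability. That allocation is also efficient.

Their argument depends on the agents being statistically alike. For agents with different distributions there are rules that restore envy-freeness, such as comparing quantiles instead of values~\cite{KPW16}, but they give up efficiency. \citet{BG22} asked when both properties can be had for asymmetric agents. They proved that $m=\Omega(n\log n)$ goods suffice under two assumptions: each agent's distribution is supported on an interval, and its density on that interval lies between two positive constants. Their rule rescales the agents so that everyone is equally likely to have the highest value, and they give examples showing that their analysis needs the assumptions.

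These assumptions leave out simple cases, such as ratings on a five-point scale, or an agent who has no use for some of the goods. The model also requires all goods to be identically distributed. The smoothed model of \citet{BFGP22} drops that requirement: it starts from arbitrary values and boosts each one by a fixed amount with some probability. They prove that envy-free allocations are likely to exist, and that allocations that are proportional and efficient are likely to exist. To our knowledge, the combination of envy-freeness and efficiency has remained open in the smoothed model, and also for a growing number of asymmetric agents with general distributions. Both are cases of one question: \emph{How much randomness, and of what kind, makes envy-freeness compatible with efficiency?}

\subsection{Our Contributions}

We show that it is enough for each value to be slightly unpredictable. Call a random instance \emph{$\delta$-dispersed} if goods are independent and, given the other agents' values for a good, every guess of agent $i$'s value has mean absolute error at least $\delta$ times the conditional mean of that value. Values lie in $[0,1]$. The \emph{mass} $L$ of the instance is the smallest expected value that an agent has for the set of all goods.

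Our first main result (Theorem~\ref{thm:exante}) is that an envy-free and fractionally Pareto efficient allocation exists with probability at least $1-n^2e^{-\delta^2L/(72n)}$. Thus $L=O(n\log n/\delta^2)$ suffices. This removes both assumptions from the existence theorem of \citet{BG22}, as well as the assumption that goods are identically distributed. A lower bound on the variances is all that is needed (Corollary~\ref{cor:variance}). Some condition of this kind is unavoidable: if all values equal $1$ and $n$ does not divide $m$, no allocation is envy-free.

Our second main result (Theorem~\ref{thm:expost}) concerns instances with very little noise. It shows that $L=O(n^2\log m/\delta)$ also suffices, so the dependence on $1/\delta$ can be made linear. Together the two theorems give envy-freeness and efficiency in the smoothed model (Corollary~\ref{cor:smoothed}).

Both results rest on a structural statement (Theorem~\ref{thm:structure}). Give each agent a weight, call her weighted value for a good her \emph{bid}, and hand each good to a highest bidder. Any positive weights make this efficient. We price each good halfway between its two highest bids, and choose the weights so that all agents pay the same total. Now take a good on which $j$ is the strongest competitor of $i$. If $i$ wins it, she pays less than her bid. If $j$ wins it, he pays more than $i$'s bid. Either way, $i$'s preference for her own bundle over $j$'s grows by at least half the distance between their bids. Since $i$'s value cannot be predicted from the others' values, this distance cannot be small on average.

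Finally, we prove lower bounds (Theorem~\ref{thm:lower}) that hold for i.i.d.\ values and for envy-freeness alone. For fixed $\delta$ the threshold is $\Theta(n\log n)$, and for fixed $n$ the dependence on $1/\delta$ must be at least linear. Table~\ref{table:summary} compares the models. Our results are about existence. Unlike \citet{BG22}, we do not give a polynomial-time algorithm.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{p{5.3cm}|p{4.1cm}|p{5.3cm}}
Setting & Lower bound & Upper bound\\\hline
Asymmetric agents, interval support, bounded densities
& $m=\Omega\big(\frac{n\log n}{\log\log n}\big)$ \cite{MS20}
& $m=O(n\log n)$ \cite{BG22}\\\hline
Independent values, variances bounded below
& $m=\Omega(n\log n)$\newline (Theorem~\ref{thm:lower})
& $m=O(n\log n)$\newline (Corollary~\ref{cor:variance})\\\hline
$\delta$-dispersed values
& $L=\Omega(n/\delta)$, and\newline $L=\Omega(n\log n/\delta)$ if\newline $\delta\ge n^{-1/5}$ (Theorem~\ref{thm:lower})
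& $L=O(n\log n/\delta^2)$ (Theorem~\ref{thm:exante})\newline $L=O(n^2\log m/\delta)$ (Theorem~\ref{thm:expost})
\end{tabular}
\caption{The instance size that guarantees an envy-free and efficient allocation with high probability.}
\label{table:summary}
\end{table}

\subsection{Related Work and Roadmap}

The closest work is that of \citet{BG22}. From it we take the plan of finding weights by a Sperner-type argument and then applying concentration, as in \citet{DGKPS14}. What is new is the quantity that the weights equalize. Also close is the work of \citet{ZP20}, who round an efficient fractional allocation, and who make envy-freeness strict by moving from equal to unequal budgets. Among other things, they obtain envy-freeness and efficiency for independent agents whose distributions have finite support and are not point masses. There the agents and distributions are fixed, and the number of i.i.d.\ goods tends to infinity. Our allocation is also a market equilibrium with unequal budgets. Here the budgets come from a pricing rule, which yields a relative margin that does not depend on $n$ or on the supports.

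More is known about envy-freeness alone. \citet{KPW16} treat asymmetric agents under a variance condition. For i.i.d.\ values with bounded densities, \citet{MS20,MS21} show that the threshold is $\Theta(n\log n/\log\log n)$. \citet{GNS25} allow atoms and correlation across agents, and give a truthful-in-expectation mechanism that is envy-free with high probability when $m=\Omega(n\log n)$. \citet{KKG25} consider goods that are not identically distributed, with symmetric agents. In the smoothed model our contribution is to add efficiency. We do not claim to improve the conditions of \citet{BFGP22} for envy-freeness alone.

Weights that balance payments under first prices or second prices are known as pacing equilibria~\cite{CKPSSSW22,CKSS22}, and with first prices they describe the competitive equilibrium from equal incomes~\cite{Varian74}. Prices between the two highest bids are classical in auction theory~\cite{GvD86}. We are not aware of an earlier use of them to obtain a margin for envy-freeness.

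\paragraph{Roadmap.}
Section~\ref{sec:prelims} defines the model and disposes of ties. Section~\ref{sec:exist} states the structural result and derives the existence theorems from it. Section~\ref{sec:structure} proves the structural result, Section~\ref{sec:lower} proves the lower bounds, and Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}\label{sec:prelims}

There is a set $N$ of $n\ge2$ agents and a set $M$ of $m$ goods. A \emph{profile} $v$ gives the value $v_{ig}\in[0,1]$ of each agent $i$ for each good $g$, and $v_i(S)=\sum_{g\in S}v_{ig}$. An \emph{allocation} $A=(A_1,\dots,A_n)$ is a partition of $M$. A \emph{fractional allocation} is a matrix $x\ge0$ with $\sum_ix_{ig}=1$ for all $g$, and we write $v_i(x_j)=\sum_gv_{ig}x_{jg}$. Logarithms are natural.

\paragraph{Fairness and Efficiency.}
An allocation is \emph{envy-free} (EF) if $v_i(A_i)\ge v_i(A_j)$ for all $i,j$. It is \emph{fractionally Pareto efficient} (fPO) if no fractional allocation is at least as good for every agent and better for some agent. This implies Pareto efficiency.

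Given weights $\beta\in\mathbb{R}_{\ge0}^n$, the \emph{bid} of $i$ on $g$ is $b_{ig}=\beta_iv_{ig}$. An allocation, integral or fractional, \emph{follows} $\beta$ if each good goes only to agents with the highest bid on it. Such an allocation maximizes $\sum_i\beta_iv_i(x_i)$ over fractional allocations, so it is fPO whenever all weights are positive. A good is \emph{tied} at $\beta$ if its highest bid is positive and is made by at least two agents. Let $B=[\frac1{2m},1]^n$. We call a profile \emph{solvable} if it has an EF allocation that follows some $\beta\in B$. A solvable profile has an allocation that is EF and fPO.

\paragraph{Random Profiles.}
Write $v_{-i,g}=(v_{kg})_{k\ne i}$.

\begin{definition}\label{def:dispersed}
Let $0<\delta\le1$. A random profile is \emph{$\delta$-dispersed} if the $m$ vectors $(v_{ig})_{i\in N}$ are independent and, for every $i$ and $g$, almost surely
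\begin{equation}\label{eq:dispersed}
\E\big[\,|v_{ig}-t|\ \big|\ v_{-i,g}\big]\ \ge\ \delta\,\E\big[v_{ig}\ \big|\ v_{-i,g}\big]\qquad\text{for all }t\in\mathbb{R}.
\end{equation}
Its \emph{mass} is $L=\min_i\E[v_i(M)]$.
\end{definition}

Condition~\eqref{eq:dispersed} is a property of the conditional distribution of $v_{ig}$, so $t$ may be taken to be any function of $v_{-i,g}$.

\paragraph{Removing Ties.}
Call a random profile \emph{generic} if (a) for each fixed $\beta\ge0$, almost surely no good is tied at $\beta$, and (b) almost surely, for all $\beta>0$ simultaneously, fewer than $n$ goods are tied at $\beta$. The next lemma lets us work with generic profiles.

\begin{lemma}\label{lem:perturb}
Let $v$ be $\delta$-dispersed with mass $L$. For every integer $r\ge2$ there is a generic $\delta$-dispersed profile $v^r$ of mass at least $(1-1/r)L$, such that
\[
\Pr[v\text{ is solvable}]\ \ge\ \limsup_{r\to\infty}\Pr[v^r\text{ is solvable}].
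\]
\end{lemma}

\begin{proof}
Set $v^r_{ig}=\xi_{ig}v_{ig}$, where the $\xi_{ig}$ are uniform on $[1-1/r,1]$ and independent of each other and of $v$. The bound on the mass and the independence of goods are clear. Condition on $v_{-i,g}$ and on $\xi$. Since $|v^r_{ig}-t|=\xi_{ig}|v_{ig}-t/\xi_{ig}|$, inequality~\eqref{eq:dispersed} holds for $v^r_{ig}$ under this conditioning. By averaging, it also holds when we condition only on $v^r_{-i,g}$.

Property (a) holds because the $\xi_{ig}$ have no atoms. For (b), suppose that $n$ goods are tied at some $\beta>0$. For each of them, join two of its highest bidders by an edge. This multigraph on $N$ has a cycle $i_1,g_1,i_2,\dots,i_\ell,g_\ell,i_{\ell+1}=i_1$ with $\ell\ge2$ and distinct goods. Multiplying the equalities of bids along the cycle gives $\prod_sv^r_{i_sg_s}=\prod_sv^r_{i_{s+1}g_s}>0$. This equation does not involve $\beta$, and it involves $2\ell$ distinct variables $\xi_{ig}$, so it has probability zero. There are finitely many possible cycles.

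Finally, for a fixed allocation $A$, the pairs $(v,\beta)\in[0,1]^{n\times m}\times B$ for which $A$ is EF and follows $\beta$ form a compact set. Hence the set of solvable profiles is closed. As $v^r\to v$ in distribution, the last claim follows from the portmanteau theorem.
\end{proof}

\section{When Envy-Free and Efficient Allocations Exist}\label{sec:exist}

We first explain why the two standard ways of choosing weights are not enough, and state the structural result that replaces them. We then use it twice: with weights chosen before the values are drawn, and with weights chosen afterwards.

\subsection{Warm-up: What Should the Weights Equalize?}

To deduce envy-freeness from concentration, we need every agent to \emph{strictly} prefer her own bundle in expectation.

One option is to equalize the probabilities of winning a good. The following example is from \citet{BG22}. Agent $1$ is uniform on $[\frac14,\frac34]$ and agent $2$ is independently uniform on $[0,\frac14]\cup[\frac34,1]$. With equal weights each wins half of the goods. But the winner does not depend on the value of agent $1$, so in expectation she is indifferent between the two bundles.

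Another option is to charge the winning bid and equalize payments. Suppose that agent $1$ has value $\frac12$ with probability $\frac45$ and value $1$ otherwise. Independently, agent $2$ has value $\frac12$ with probability $\frac45$ and value $0$ otherwise. Payments are equal when the weights are equal and agent $2$ receives $\frac{15}{16}$ of the tied goods. Agent $1$ then bids exactly the price on every good, so she is again indifferent.

Pricing each good halfway between its two highest bids avoids both failures. For $i\ne j$ let
\[
R_{ij}(\beta)=\{g\in M:\ b_{jg}>b_{kg}\text{ for all }k\notin\{i,j\}\}
\]
be the set of goods on which $j$ is the sole strongest competitor of $i$. (If $n=2$, this is all of $M$.) For fixed $\beta$, this set does not depend on the values of agent $i$. For positive $\beta$ define
\[
S_{ij}(\beta)=\sum_{g\in R_{ij}(\beta)}\Big|v_{ig}-\frac{\beta_j}{\beta_i}v_{jg}\Big|.
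\]

\begin{theorem}\label{thm:structure}
Let $v$ be either a generic random profile or a deterministic profile, and suppose that $\E[v_i(M)]\ge n$ for all $i$. Then there are a fixed $\beta\in B$ and a fractional allocation $x=x(v)$ that follows $\beta$, such that for all $i\ne j$,
\begin{equation}\label{eq:structure}
\E[v_i(x_i)]-\E[v_i(x_j)]\ \ge\ \tfrac12\,\E[S_{ij}(\beta)].
\end{equation}
In the generic case $x$ is integral.
\end{theorem}

We prove Theorem~\ref{thm:structure} in Section~\ref{sec:structure}. Two simple facts will be used with it. First, summing~\eqref{eq:structure} over $j$ gives
\begin{equation}\label{eq:prop}
\E[v_i(x_i)]\ \ge\ \E[v_i(M)]/n.
\end{equation}
Second, suppose that $x_{jg}>0$ and $v_{ig}>0$. Then $j$ makes the highest bid on $g$ and this bid is positive, so $g$ is either tied or in $R_{ij}(\beta)$. Therefore
\begin{equation}\label{eq:contain}
v_i(x_j)\ \le\ v_i(R_{ij}(\beta))+\#\{\text{goods tied at }\beta\}.
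\end{equation}

\subsection{Choosing the Weights in Advance}

\begin{theorem}\label{thm:exante}
A $\delta$-dispersed profile of mass $L$ has an EF and fPO allocation with probability at least
\[
1-n^2\exp\Big(-\frac{\delta^2L}{72\,n}\Big).
\]
\end{theorem}

\begin{proof}
The bound is vacuous if $L\le2n$, so assume that $L>2n$. The bound is continuous and increasing in $L$. By Lemma~\ref{lem:perturb}, it is then enough to show that every generic $\delta$-dispersed profile of mass $L\ge n$ is solvable with the stated probability.

Take $\beta$ and the integral allocation $A$ from Theorem~\ref{thm:structure}, and fix $i\ne j$. Both the event $g\in R_{ij}(\beta)$ and the number $t=\beta_jv_{jg}/\beta_i$ are determined by $v_{-i,g}$. Applying~\eqref{eq:dispersed} to each good gives
\[
\E[S_{ij}(\beta)]\ \ge\ \delta\,\E[v_i(R_{ij}(\beta))]\ \ge\ \delta\,\E[v_i(A_j)].
\]
The second step is~\eqref{eq:contain}, since almost surely no good is tied at $\beta$. Write $U=\E[v_i(A_i)]$ and $\varepsilon=\delta/6$. By~\eqref{eq:structure} and~\eqref{eq:prop},
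\[
\E[v_i(A_j)]\le\frac{U}{1+\delta/2}\le(1-2\varepsilon)U
\qquad\text{and}\qquad U\ge\frac Ln.
\]

Almost surely, the contribution of a good to $v_i(A_i)$ or $v_i(A_j)$ is determined by the values for that good. So each of these quantities is a sum of independent variables in $[0,1]$. The Chernoff and Bernstein inequalities give
\begin{align*}
\Pr[v_i(A_i)\le(1-\varepsilon)U]&\le e^{-\varepsilon^2U/2},\\
\Pr[v_i(A_j)\ge(1-\varepsilon)U]&\le\exp\Big(-\frac{\varepsilon^2U^2}{2(\E[v_i(A_j)]+\varepsilon U/3)}\Big)\le e^{-\varepsilon^2U/2}.
\end{align*}
There are $n^2$ such events in total, and $\varepsilon^2U/2\ge\delta^2L/(72n)$. If none of them occurs, $A$ is EF.
\end{proof}

\begin{corollary}\label{cor:variance}
Suppose that all values $v_{ig}\in[0,1]$ are independent, each with variance at least $\sigma^2>0$. If $m\ge216\,\sigma^{-6}n\log n$, then an EF and fPO allocation exists with probability at least $1-1/n$.
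\end{corollary}

\begin{proof}
For $t\in[0,1]$ we have $\E|v_{ig}-t|\ge\E(v_{ig}-t)^2\ge\sigma^2$, and moving $t$ outside $[0,1]$ only increases the left side. So the profile is $\sigma^2$-dispersed. The case $t=0$ gives $L\ge\sigma^2m$.
\end{proof}

A density bounded above by $q$ has variance at least $1/(12q^2)$. Hence Corollary~\ref{cor:variance} contains the existence statement of \citet{BG22}.

\subsection{Less Noise: Choosing the Weights Afterwards}

If the weights are fixed in advance, a bundle of expected value $U$ may fluctuate by about $\sqrt U$. A margin of $\delta U$ covers this only when $U$ is at least about $1/\delta^2$. To do better we fit the weights to the realized values. They now depend on the values of agent $i$, so we need a bound on $S_{ij}(\beta)$ that holds for all $\beta$ at once. Throughout this subsection, $\lambda=3n\log(m+1)$.

\begin{lemma}\label{lem:uniform}
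Let $v$ be $\delta$-dispersed and let $m\ge n$. With probability at least $1-4/(m+1)^2$,
\[
S_{ij}(\beta)\ \ge\ \frac\delta4\,v_i(R_{ij}(\beta))-2\lambda\qquad\text{for all $i\ne j$ and all $\beta\in B$.}
\]
\end{lemma}

\begin{proof}
Fix $i\ne j$ and condition on the values of all agents other than $i$. The values of $i$ remain independent across goods, and they satisfy~\eqref{eq:dispersed}.

For each $k\notin\{i,j\}$, the sets $\{g:v_{jg}>sv_{kg}\}$ with $s>0$ are nested, so there are at most $m+1$ of them. Hence $R_{ij}(\beta)$ takes at most $(m+1)^{n-2}$ values as $\beta$ varies. The ratio $\beta_j/\beta_i$ is within $1/m$ of a point of the grid $\Gamma=\{0,\frac1m,\frac2m,\dots,2m\}$, which has at most $2(m+1)^2$ points. Replacing the ratio by that grid point, while keeping the set of goods, changes $S_{ij}(\beta)$ by at most $1$.

Fix one of the possible sets $R$ and a point $\rho\in\Gamma$. Let
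\[
X=\sum_{g\in R}\big|v_{ig}-\min\{1,\rho v_{jg}\}\big|\ \le\ \sum_{g\in R}|v_{ig}-\rho v_{jg}|
\qquad\text{and}\qquad Y=v_i(R).
\]
Both $X$ and $Y$ are sums of independent variables in $[0,1]$, and $\E X\ge\delta\,\E Y$. By convexity,
\[
\E e^{-X}\le e^{-(1-1/e)\E X}\le e^{-\E X/2}
\qquad\text{and}\qquad
\E e^{Y}\le e^{(e-1)\E Y}\le e^{2\E Y}.
\]
By Markov's inequality, with probability at least $1-2e^{-\lambda}$ we have both $X\ge\E X/2-\lambda$ and $Y\le2\E Y+\lambda$. In that case
\[
X\ \ge\ \frac\delta4(Y-\lambda)-\lambda\ \ge\ \frac\delta4Y-2\lambda+1.
\]

Now take a union bound over $R$ and $\rho$, remove the conditioning, and take a union bound over the at most $(m+1)^2$ pairs $(i,j)$. The failure probability is at most $4(m+1)^{n+2}e^{-\lambda}$. This is at most $4/(m+1)^2$ because $3n\ge n+4$.
\end{proof}

\begin{theorem}\label{thm:expost}
A $\delta$-dispersed profile of mass $L\ge120\,n^2\log(m+1)/\delta$ has an EF and fPO allocation with probability at least $1-5/(m+1)^2$.
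\end{theorem}

\begin{proof}
By Lemma~\ref{lem:perturb}, it is enough to bound the probability of being solvable for a generic $\delta$-dispersed profile of mass
\[
L\ \ge\ 108\,n^2\log(m+1)/\delta\ =\ 36\,n\lambda/\delta.
\]
Note that $m\ge L\ge2n$ and $\lambda\ge3n$. By the Chernoff bound, $v_i(M)\ge L/2$ for all $i$, except with probability $ne^{-L/8}\le1/(m+1)^2$. Fix a realization $v$ for which this holds, the conclusion of Lemma~\ref{lem:uniform} holds, and fewer than $n$ goods are tied at every positive $\beta$. We show that $v$ is solvable.

Apply Theorem~\ref{thm:structure} to $v$ as a deterministic profile, obtaining $\beta\in B$ and $x$. Fix $i\ne j$ and write $U=v_i(x_i)$. By~\eqref{eq:prop}, $U\ge L/(2n)\ge18\lambda/\delta$. By~\eqref{eq:structure}, Lemma~\ref{lem:uniform} and~\eqref{eq:contain},
\[
U-v_i(x_j)\ \ge\ \frac\delta8\,v_i(R_{ij}(\beta))-\lambda\ \ge\ \frac\delta8\,v_i(x_j)-\lambda-n.
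\]
Since $1/(1+\delta/8)\le1-\delta/9$, it follows that $v_i(x_j)\le(1-\delta/9)U+\lambda+n$.

Let $A$ be any integral allocation that follows $\beta$. It agrees with $x$ except on tied goods, of which there are fewer than $n$, and on goods that are worthless to everyone. So each agent's value for each bundle changes by at most $n$, and
\[
v_i(A_i)-v_i(A_j)\ \ge\ \frac{\delta U}9-\lambda-3n\ \ge\ 2\lambda-\lambda-3n\ \ge\ 0.\qedhere
\]
\end{proof}

We can now treat the smoothed model. The base values below are arbitrary, so the corollary also covers base values drawn from any joint distribution that is independent of the boosts.

\begin{corollary}\label{cor:smoothed}
Fix base values $u_{ig}\in[0,1]$, a boost $c\in(0,1]$ and a probability $p\in(0,\frac12]$. Increase each value by $c$ with probability $p$, independently. Let $W=\min_i\sum_gu_{ig}+pcm$. Then an EF and fPO allocation exists
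\begin{enumerate}
\item with probability at least $1-1/n$, if $W\ge1728\,n\log n/(pc)^2$;
\item with probability at least $1-5/(m+1)^2$, if $W\ge480\,n^2\log(m+1)/(pc)$.
\end{enumerate}
In particular, for constant $p$ and $c$, $O(n\log n)$ goods suffice whatever the base values are.
\end{corollary}

\begin{proof}
Halve all values, so that they lie in $[0,1]$. Each value now takes two values at distance $c/2$, each with probability at least $p$. So $\E|v_{ig}-t|\ge pc/2$ for all $t$, and the profile is $(pc/2)$-dispersed with mass $W/2$. Apply Theorems~\ref{thm:exante} and~\ref{thm:expost}.
\end{proof}

\section{Balancing Payments at Midpoint Prices}\label{sec:structure}

We now prove Theorem~\ref{thm:structure}. Given a profile and weights, the \emph{midpoint price} $\pi_g$ of a good is the average of its two highest bids, counted with multiplicity. The payment of agent $i$ under $x$ is $\pay_i=\sum_gx_{ig}\pi_g$. No money changes hands; payments serve only to select the weights. We first show that equal payments give the desired margin, and then that payments can be made equal.

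\subsection*{From Payments to Margins}

\begin{lemma}\label{lem:margin}
Let $v$ be any profile, let $\beta>0$, and let $x$ follow $\beta$. Then for all $i\ne j$,
\[
v_i(x_i)-v_i(x_j)\ \ge\ \frac{\pay_i-\pay_j}{\beta_i}+\frac12\,S_{ij}(\beta).
\]
\end{lemma}

\begin{proof}
We have the identity
\[
\beta_i\big(v_i(x_i)-v_i(x_j)\big)=\pay_i-\pay_j+\sum_gc_g,
\qquad\text{where}\quad
c_g=x_{ig}(b_{ig}-\pi_g)+x_{jg}(\pi_g-b_{ig}).
\]
If $x_{ig}>0$, then $b_{ig}$ is a highest bid, so $b_{ig}\ge\pi_g$. If $x_{jg}>0$, then $b_{jg}$ is a highest bid and the second highest is at least $b_{ig}$, so $\pi_g\ge(b_{jg}+b_{ig})/2\ge b_{ig}$. Hence $c_g\ge0$ for every good.

It remains to show that $c_g\ge|b_{ig}-b_{jg}|/2$ for $g\in R_{ij}(\beta)$. This is clear if the two bids are equal. If $b_{ig}>b_{jg}$, then $x_{ig}=1$ and $\pi_g=(b_{ig}+b_{jg})/2$, so $c_g=(b_{ig}-b_{jg})/2$. If $b_{jg}>b_{ig}$, then $x_{jg}=1$, so $c_g=\pi_g-b_{ig}\ge(b_{jg}-b_{ig})/2$.
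\end{proof}

\subsection*{Equalizing the Payments}

Let $\Delta=\{\beta\ge0:\sum_i\beta_i=1\}$. We use the KKM lemma~\cite{KKM29} in the following form. Suppose that $C_1,\dots,C_n\subseteq\Delta$ are closed, and that every $\beta\in\Delta$ lies in some $C_i$ with $\beta_i>0$. Then the sets $C_i$ have a common point.

\begin{lemma}\label{lem:balance}
Let $v$ be a generic random profile or a deterministic profile, with $\E[v_i(M)]>0$ for all $i$. There are a fixed $\beta>0$ and a fractional allocation $x=x(v)$ that follows $\beta$, such that $\E[\pay_1]=\dots=\E[\pay_n]>0$. In the generic case $x$ is integral.
\end{lemma}

\begin{proof}
First let $v$ be generic. For $\beta\in\Delta$, give each good to its highest bidder of smallest index, and let $P_i(\beta)$ be the expected payment of $i$.

The function $P_i$ is continuous. To see this, fix $\beta$ and a good. Almost surely, either the good has a unique highest bidder at $\beta$, or all its bids are zero. In the first case the winner is the same for all nearby weights, and the price is continuous. In the second case the price tends to zero as the weights approach $\beta$. Continuity of $P_i$ follows by dominated convergence.

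Let $P(\beta)=\sum_iP_i(\beta)$. This is positive, because an agent of positive weight makes a positive bid with positive probability, and a price is at least half of the highest bid. If $\beta_i=0$, then $i$ wins only goods of price zero, so $P_i(\beta)=0$. Hence for every $\beta\in\Delta$, some agent with $\beta_i>0$ has $P_i(\beta)\ge P(\beta)/n$. The KKM lemma applies to the closed sets
\[
C_i=\{\beta\in\Delta:\ P_i(\beta)\ge P(\beta)/n\}.
\]
At a common point all expected payments equal $P(\beta)/n>0$, and so all weights are positive.

Now let $v$ be deterministic, and let $v^r_{ig}=\xi_{ig}v_{ig}$ as in the proof of Lemma~\ref{lem:perturb}. That proof shows, without using dispersion, that $v^r$ is generic. Let $\beta^r\in\Delta$ equalize the expected payments for $v^r$, and let $x^r_{ig}$ be the probability that $i$ wins $g$. Pass to a subsequence along which $(\beta^r,x^r)$ converges to some $(\beta,x)$.

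The random bids $\beta^r_iv^r_{ig}$ converge to $\beta_iv_{ig}$ uniformly over outcomes. So if $i$ is not a highest bidder on $g$ under $v$ and $\beta$, then $x^r_{ig}=0$ for large $r$. Thus $x$ follows $\beta$. The random prices also converge uniformly, so the expected payments converge to the payments under $x$. These are therefore equal. As before, their sum is positive and an agent of weight zero pays nothing, so $\beta>0$.
\end{proof}

\subsection*{Completing the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Take $\beta$ and $x$ from Lemma~\ref{lem:balance}, and let $Q>0$ be the common expected payment. Taking expectations in Lemma~\ref{lem:margin} gives~\eqref{eq:structure}, and hence~\eqref{eq:prop}. So $1\le\E[v_i(x_i)]\le m$ for every $i$. A winning bid lies between the price and twice the price, so $Q\le\beta_i\,\E[v_i(x_i)]\le2Q$. Therefore every weight lies in $[Q/m,2Q]$. Dividing all weights by $2Q$ puts $\beta$ in $B$, and changes neither the highest bidders nor $S_{ij}(\beta)$.
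\end{proof}

\section{When Envy-Free Allocations Do Not Exist}\label{sec:lower}

Our lower bounds use i.i.d.\ values with two possible outcomes, and they do not need efficiency. As in \citet{MS20}, the obstacle is that $n$ does not divide $m$, and the second bound is a union bound over allocations.

\begin{theorem}\label{thm:lower}
Let $0<\delta\le\frac14$. In each of the following cases there is a $\delta$-dispersed profile with i.i.d.\ values and mass at least $m/2$ that has the stated property.
\begin{enumerate}
\item If $n$ does not divide $m$ and $\lceil m/n\rceil<1/(2\delta)$, then no realization has an EF allocation.
\item If $\delta\ge n^{-1/5}$ and $m=kn+\lfloor n/2\rfloor$ with $k=\lfloor\log n/(16\delta)\rfloor$, then the probability that an EF allocation exists tends to $0$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
For the first part, let each value be $1-2\delta$ or $1$ with equal probability. Then $\E|v_{ig}-t|\ge\delta$ for all $t$. Let $k=\lfloor m/n\rfloor$. In any allocation, some agent has at most $k$ goods and another has at least $k+1$. The first envies the second, because $(k+1)(1-2\delta)>k$.

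For the second part, let each value be $\frac12$ with probability $2\delta$ and $1$ otherwise. Again $\E|v_{ig}-t|\ge\delta$ for all $t$. Take $n$ large enough that $k\ge1$. Some agent has at most $k$ goods, and she envies any bundle with more than $2k$ goods. So we need only consider allocations $A$ in which all bundles have size at most $2k$. Fix one.

Let $s$ be a most common bundle size, and let $h$ be the number of bundles of other sizes. Then
\[
n/3\ \le\ \lfloor n/2\rfloor\ \le\ |m-ns|\ \le\ 2kh,
\]
so $h\ge n/(6k)$. Every bundle differs in size from at least $h$ others. Hence there are at least $nh/2\ge n^2/(12k)$ pairs $(i,j)$ with $|A_i|<|A_j|$.

For such a pair, $i$ envies $j$ if she has value $1$ for every good in $A_j$. This has probability at least $(1-2\delta)^{2k}\ge e^{-8\delta k}\ge n^{-1/2}$. Different pairs involve disjoint sets of entries of $v$, so these events are independent. Thus $A$ is EF with probability at most $\exp(-n^{3/2}/(12k))$. By a union bound over the $n^m$ allocations, an EF allocation exists with probability at most
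\[
\exp\Big((k+1)\,n\log n-\frac{n^{3/2}}{12k}\Big).
\]
This tends to $0$ because $k\le n^{1/5}\log n$.
\end{proof}

With $\delta=\frac14$, the values in the second part are uniform on $\{\frac12,1\}$. So the order $n\log n$ in Corollary~\ref{cor:variance} is best possible. The saving of a factor $\log\log n$ that bounded densities allow for envy-freeness~\cite{MS21} is not available for general distributions.

\section{Conclusion and Future Directions}\label{sec:conclusion}

Envy-freeness and efficiency are compatible in large random instances as soon as each value is slightly unpredictable. The shape of the distributions plays no role, and neither does symmetry among agents or among goods. For fixed $\delta\le\frac14$, the mass needed in the worst case is $\Theta(n\log n)$, whether or not efficiency is required.

\paragraph{Computation.}
For a generic profile, the weights in Theorem~\ref{thm:exante} depend only on the distribution. Once they are known, each good can be assigned by looking only at its own $n$ values. However, we obtain the weights from a fixed-point theorem. The polynomial-time procedure of \citet{BG22} uses the fact that raising one weight can only lower the other agents' winning probabilities. Midpoint payments lack this property, since a higher losing bid can raise the winner's price. We leave open whether suitable weights can be found in polynomial time.

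\paragraph{Future directions.}
Our bounds do not match when $n$ and $1/\delta$ grow together. We do not know whether a mass of $n/\delta$, up to logarithmic factors, always suffices. The extra factor $n$ in Theorem~\ref{thm:expost} comes from the union bound over weights and from rounding the tied goods arbitrarily. It would also be interesting to find the right analogue of dispersion for chores, where a large total cost does not force any agent's bundle to be large.

\end{document}
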